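\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\title[The graph of a Higgs field]{The graph of a Higgs field:\\
a short proof that Yang--Mills--Higgs metrics on Calabi--Yau manifolds are Hermitian--Einstein}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biswas, Bruzzo, Gra\~na Otero and Lo Giudice proved that a Yang--Mills--Higgs metric on a Higgs bundle $(E,\theta)$ over a compact Ricci-flat K\"ahler manifold is Hermitian--Einstein for $E$. We deduce this from one observation: the graph of $\theta$ has the same degree as $E$. The proof uses neither a spectral decomposition nor a Weitzenb\"ock formula. It also applies to principal bundles and to K\"ahler metrics that are not Ricci-flat.
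\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, with holomorphic cotangent bundle $\Omega$. If $V$ is a Hermitian holomorphic vector bundle with Chern curvature $F_V$, its \emph{mean curvature} is the Hermitian endomorphism $K_V=i\Lambda_\omega F_V$. We use smooth local $(1,0)$-coframes $e^1,\dots,e^n$ with $\omega=i\sum_j e^j\wedge\bar e^j$, so that $i\Lambda_\omega(e^j\wedge\bar e^k)=\delta_{jk}$. For a linear map $b$ of Hermitian spaces, $|b|^2=\tr(bb^*)$.

A \emph{Higgs bundle} is a holomorphic vector bundle $E$ with a holomorphic map $\theta\colon E\to E\otimes\Omega$ such that $\theta\wedge\theta=0$. Writing $\theta=\sum_j\theta_j\otimes e^j$, this says that the $\theta_j$ commute. A Hermitian metric $h$ on $E$ is \emph{Yang--Mills--Higgs} for $(E,\theta)$ if
\begin{equation}\label{ymh}
K_E+\sum_j[\theta_j,\theta_j^*]=\lambda\,\mathrm{Id}_E
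\end{equation}
for a real constant $\lambda$. This is the equation of \cite{BBGL} multiplied by $i$; there the form $\sum_{j,k}[\theta_j,\theta_k^*]\,e^j\wedge\bar e^k$ is denoted by $\theta\wedge\theta^*$.

\begin{theorem}[{\cite[Lemma 3.2 and Theorem 3.3]{BBGL}}]\label{main}
Let $\omega$ be Ricci-flat and let $h$ be Yang--Mills--Higgs for $(E,\theta)$. Then $[\theta_j,\theta_k^*]=0$ for all $j,k$. Hence $K_E=\lambda\,\mathrm{Id}_E$, that is, $h$ is Yang--Mills--Higgs for $(E,0)$.
\end{theorem}

In \cite{BBGL} the Higgs bundle is assumed polystable. This is equivalent to the existence of $h$ \cite{Hi,Si}, and we make no use of it.

\subsection*{Previous proofs}
Biswas \cite{Bi} proved that $h$ is Hermitian--Einstein when $X$ is a flat torus, and that $E$ is polystable on any compact Calabi--Yau manifold. The proof of Theorem~\ref{main} in \cite{BBGL} first shows that $\theta$ is parallel. It then splits $E$ into generalized eigenbundles on an \'etale cover, removes the nilpotent parts by induction, and proves that the eigenbundles are orthogonal. It uses Simpson's existence and uniqueness theorems.

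The shortest other proof that I know is by Bochner's method. It starts from the Weitzenb\"ock formula for the Higgs field, which Huang \cite[Lemma 2.2]{Hu} applied on Calabi--Yau manifolds; formulas of this kind go back to Hitchin and Simpson \cite{Hi,Si}. One computes the Laplacian of $|\theta|^2$, substitutes \eqref{ymh}, rearranges the resulting quartic term into a square, and integrates to get
\[
\int_X\Big(|\nabla\theta|^2+\mathrm{Ric}(\theta,\theta)
+\Big|\sum_j[\theta_j,\theta_j^*]\Big|^2\Big)\,\omega^n=0 .
\]
This gives $K_E=\lambda\,\mathrm{Id}_E$. A further computation with the Jacobi identity gives $[\theta_j,\theta_k^*]=0$. One may instead quote a vanishing theorem for invariant sections of Higgs bundles \cite{BG,Ca}, but these are themselves proved by a Weitzenb\"ock formula.

\subsection*{What is new}
The new step is to compute the degree of the \emph{graph} of $\theta$. The graph is always a subbundle, it is isomorphic to $E$, and an endomorphism preserves it exactly when it commutes with $\theta$. This removes the Weitzenb\"ock formula and both quartic computations. The proof takes no Laplacian and no derivative of $\theta$, and it yields all the relations $[\theta_j,\theta_k^*]=0$ at once. It also needs no coherent sheaves, coverings, stability, or existence or uniqueness theorems.

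In their place we use the fact that curvature decreases in holomorphic subbundles. So that the comparison is fair, Section~\ref{facts} includes its proof. Even counting that proof, the work consists of two multiplications of $2\times2$ block matrices and one use of Stokes' theorem.

The ingredients are classical. The degree estimate for an invariant subbundle is the one from the easy direction of the Kobayashi--Hitchin correspondence; see \cite[Chapter V]{Ko} and, for Higgs bundles, \cite[\S3]{Si}. In \cite[Proposition 2.2]{BBGL} it is applied to the subsheaf $\mathcal O_X\theta\subset\End(E)\otimes\Omega$ to show that $\theta$ is parallel. The kernel or image of $\theta$, viewed as a morphism of Higgs bundles, is used in \cite[Proposition 2.5]{BBGL} and, for fields twisted by the canonical bundle, in \cite{MMS}. Expressing commutation as the invariance of a graph is a familiar device in operator theory, going back to von Neumann. To my knowledge it has not been applied to this problem.

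\section{Three facts about Hermitian vector bundles}\label{facts}

These are textbook facts \cite{Ko}, and none of them involves a Higgs field.

\smallskip\noindent
\textbf{(A)} \emph{We have $K_{V\oplus V'}=K_V\oplus K_{V'}$ and $K_{V\otimes V'}=K_V\otimes1+1\otimes K_{V'}$. If $\omega$ is Ricci-flat, then $K_\Omega=0$ for the metric induced by $\omega$.}

The first two formulas hold already for the curvatures. The last holds because the mean curvature of the tangent bundle of a K\"ahler manifold is its Ricci endomorphism, and $\Omega$ is the dual bundle.

\smallskip\noindent
\textbf{(B)} \emph{The number $\int_X\tr K_V\,\omega^n$ does not depend on the metric of $V$.}

Indeed, it equals $n\int_X i\tr F_V\wedge\omega^{n-1}$, a fixed multiple of the degree of $V$. Changing the connection by $\alpha$ changes $\tr F_V$ by $d\tr\alpha$, so Stokes' theorem applies.

\smallskip\noindent
\textbf{(C)} \emph{Let $S\subset W$ be a holomorphic subbundle with the induced metric, and let $\pi$ be the orthogonal projection onto $S$. Then $\tr K_S\le\tr(\pi K_W)$. Equality holds everywhere if and only if the Chern connection of $W$ preserves $S$.}

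Indeed, in the smooth splitting $W=S\oplus S^\perp$ the Chern connection is
\[
\nabla_W=\begin{pmatrix}\nabla_S&-\beta^*\\ \beta&\nabla_{S^\perp}\end{pmatrix}.
\]
Since $\bar\partial_W$ preserves $S$, the form $\beta=\sum_j\beta_je^j$ has type $(1,0)$ and $\nabla_S$ is the Chern connection of $S$. The upper left block of $F_W=\nabla_W^2$ is $F_S-\beta^*\wedge\beta$. Applying $i\Lambda_\omega$ and taking the trace gives $\tr(\pi K_W)=\tr K_S+\sum_j|\beta_j|^2$.

\section{Proof of Theorem \ref{main}}\label{proof}

Give $W=E\otimes(\mathcal O_X\oplus\Omega)=E\oplus(E\otimes\Omega)$ the metric induced by $h$ and $\omega$. The graph
\[
S=\{(u,\theta u):u\in E\}\subset W
\]
is a holomorphic subbundle isomorphic to $E$. For $x\in X$ and $a\in\End(E_x)$, put $\tilde a=a\otimes1\in\End(W_x)$. The map $a\mapsto\tilde a$ respects products and adjoints. Since $\tilde a$ sends $(u,\sum_k\theta_ku\otimes e^k)$ to $(au,\sum_k a\theta_ku\otimes e^k)$,
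\begin{equation}\label{graph}
\tilde a\ \text{ preserves } S_x
\quad\Longleftrightarrow\quad
a\ \text{ commutes with every }\theta_k(x).
\end{equation}
In particular each $\tilde\theta_j$ preserves $S$. Thus, in the splitting $W=S\oplus S^\perp$,
\[
\tilde\theta_j=\begin{pmatrix}p_j&b_j\\0&q_j\end{pmatrix},
\qquad
\tr\big(\pi[\tilde\theta_j,\tilde\theta_j^*]\big)
=\tr\big(p_jp_j^*+b_jb_j^*-p_j^*p_j\big)=|b_j|^2 .
\]
By (A) we have $K_W=\tilde K_E$. So (C) and \eqref{ymh} give
\begin{equation}\label{key}
\tr K_S\ \le\ \tr(\pi\tilde K_E)
\ =\ \lambda\operatorname{rank}E-\sum_j|b_j|^2
\ =\ \tr K_E-\sum_j|b_j|^2 .
\end{equation}
Since $S\cong E$, the functions $\tr K_S$ and $\tr K_E$ have the same integral, by (B). Hence every $b_j$ vanishes. Then $\tilde\theta_j$ is block diagonal, so $\tilde\theta_j^*$ also preserves $S$. By \eqref{graph}, $\theta_j^*$ commutes with every $\theta_k$, and \eqref{ymh} becomes $K_E=\lambda\,\mathrm{Id}_E$. \qed

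\section{Complements}

Nothing in this section is needed for Theorem~\ref{main}.

\subsection*{Other K\"ahler metrics}
The argument needs only the inequality $K_W\le\tilde K_E$, and the metric on the factor $\Omega$ of $W$ need not come from $\omega$.

\begin{theorem}\label{general}
Let $(X,\omega)$ be compact, connected and K\"ahler. Suppose that $\Omega$ has a Hermitian metric $g$ whose mean curvature with respect to $\omega$ satisfies $K_\Omega\le0$. If $h$ is Yang--Mills--Higgs for $(E,\theta)$, then $[\theta_j,\theta_k^*]=0$ for all $j,k$, and $K_E=\lambda\,\mathrm{Id}_E$. Moreover, $\theta$ is parallel for the Chern connections of $h$ and $g$.
\end{theorem}

\begin{proof}
Give $W$ the metric induced by $h$ and $g$, keeping the coframe $e^j$ unitary for $\omega$. The map $a\mapsto\tilde a$ still respects adjoints. By (A),
\[
K_W=\tilde K_E+1\otimes(0\oplus K_\Omega)\le\tilde K_E,
\qquad\text{so}\qquad
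\tr K_S\le\tr(\pi K_W)\le\tr(\pi\tilde K_E).
\]
Thus \eqref{key} still holds, and the first two conclusions follow as in Section~\ref{proof}. Integrating \eqref{key} also forces equality in (C) everywhere, so $\nabla_W$ preserves the graph. This says that $\nabla_v(\theta u)=\theta(\nabla_vu)$ for every local section $u$ of $E$ and every tangent vector $v$. Hence $\theta$ is parallel.
\end{proof}

If $\omega$ has nonnegative Ricci curvature, we may take for $g$ the metric induced by $\omega$. This recovers \cite[Proposition 2.2]{BBGL}. A different choice of $g$ removes Ricci-flatness from Theorem~\ref{main}. This is the only place where we use existence theorems.

\begin{corollary}\label{anymetric}
If $c_1(X)=0$ in $H^2(X,\mathbb R)$, then the conclusion of Theorem~\ref{main} holds for every K\"ahler form $\omega$ on $X$.
\end{corollary}

\begin{proof}
By Yau's theorem \cite{Ya}, the class $[\omega]$ contains a Ricci-flat K\"ahler form. For that form $\Omega$ is Hermitian--Einstein of degree zero. By the Kobayashi--L\"ubke theorem \cite[Chapter V, \S8]{Ko}, it is a direct sum of stable bundles of degree zero. This property depends only on $[\omega]$. By the Uhlenbeck--Yau theorem \cite{UY}, each stable bundle of degree zero has a metric with zero mean curvature with respect to $\omega$. Apply Theorem~\ref{general} to the direct sum of these metrics.
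\end{proof}

\subsection*{Principal bundles}
Let $G$ be a connected complex reductive group with Lie algebra $\mathfrak g$, and let $\mathfrak z$ be the centre of $\mathfrak g$. Fix a maximal compact subgroup $U$ with Lie algebra $\mathfrak u$, and put $(\xi+i\eta)^*=-\xi+i\eta$ for $\xi,\eta\in\mathfrak u$. A Higgs $G$-bundle is a holomorphic principal $G$-bundle $P$ with a section $\theta\in H^0(X,\ad(P)\otimes\Omega)$ whose components commute. A smooth reduction of $P$ to $U$, with Chern curvature $F$, is Yang--Mills--Higgs if
\begin{equation}\label{ymhG}
i\Lambda_\omega F+\sum_j[\theta_j,\theta_j^*]=c
\qquad\text{for some } c\in\mathfrak z .
\end{equation}
The Ricci-flat case of the following is \cite[Lemma 4.1 and Theorem 4.2]{BBGL}.

\begin{corollary}
Let $(X,\omega)$ be as in Theorem~\ref{general}. A reduction that is Yang--Mills--Higgs for $(P,\theta)$ satisfies $[\theta_j,\theta_k^*]=0$ for all $j,k$. Hence it is Yang--Mills--Higgs for $(P,0)$.
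\end{corollary}

\begin{proof}
Extend a $U$-invariant inner product on $\mathfrak u$ to a Hermitian product on $\mathfrak g$. Then $\ad(\xi^*)=(\ad\xi)^*$ for all $\xi\in\mathfrak g$, and the reduction gives $\ad(P)$ a Hermitian metric with Chern curvature $\ad F$. Applying $\ad$ to \eqref{ymhG} gives \eqref{ymh} for the Higgs vector bundle $(\ad(P),\ad\theta)$, with $\lambda=0$. By Theorem~\ref{general}, $\ad[\theta_j,\theta_k^*]=0$. So in each fibre $[\theta_j,\theta_k^*]$ lies in $\mathfrak z\cap[\mathfrak g,\mathfrak g]$, which is zero because $\mathfrak g$ is reductive.
\end{proof}

\end{document}
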